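\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Allen-Cahn traveling waves]{Allen-Cahn traveling waves from the Borsuk-Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Coti Zelati constructed traveling waves for the Allen-Cahn
equation in a channel as limits of Ljusternik-Schnirelman critical
points. We give a short proof of their theorem, valid for every positive
speed. The Borsuk-Ulam theorem provides a solution in a finite channel
with prescribed energy on the middle cross section. The wave is obtained
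by letting the length of the channel tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_y\subset\mathbb{R}^{N-1}$ be a bounded domain of class
$C^{2,\alpha}$, $0<\alpha<1$. In the channel
$\Omega=\mathbb{R}\times\Omega_y$, with coordinates $(\xi,y)$, consider
the Allen-Cahn equation
\begin{equation}\label{ac}
\begin{cases}
u_t=u_{\xi\xi}+\Delta_y u+u-u^3,\\
u\vert_{\partial\Omega}=0.
\end{cases}
\end{equation}
The equation comes from the theory of phase boundaries \cite{AC}, and
the study of its one-dimensional fronts is classical \cite{AW,FM}.

A traveling wave of speed $c>0$ is a solution of the form $u(x,y)$ with
$x=\xi-ct$. Writing $\Delta=\partial_x^2+\Delta_y$, we have to solve
\begin{equation}\label{te}
\begin{cases}
\Delta u+cu_x+u-u^3=0,\\
u=0\quad\text{for } y\in\partial\Omega_y.
\end{cases}
\end{equation}
Note that $t\to\pm\infty$ corresponds to $x\to\mp\infty$. (The variable
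$c(\xi-ct)$ used in \cite{CCZ} only rescales the profile.) The states
joined by a wave are solutions of
\begin{equation}\label{b}
\begin{cases}
\Delta_y v+v-v^3=0,\\
v\vert_{\partial\Omega_y}=0,
\end{cases}
\end{equation}
that is, critical points of
\[
J[v]=\int_{\Omega_y}\Bigl(\frac12\abs{\nabla_y v}^2-\frac12v^2
+\frac14v^4\Bigr)\,dy .
\]
Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of
$-\Delta_y$ in $\Omega_y$. We assume throughout that $\lambda_1<1$. Then
\eqref{b} has a unique positive solution $u_+$, and $J[u_+]<0$ (see
Proposition~\ref{cross}). We prove the following result.

\begin{theorem}\label{main}
Let $\lambda_1<1$ and $c>0$.
\begin{enumerate}
\item[(i)] If $\lambda_2\ge1$, then \eqref{ac} has a traveling wave $u$
of speed $c$ with
\[
\lim_{x\to-\infty}u(x,\cdot)=u_+,\qquad
\lim_{x\to+\infty}u(x,\cdot)=0 .
\]
\item[(ii)] Suppose that $J$ has finitely many critical points, and let
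$\mu\in(J[u_+],0)$ be any number which is not a critical value. Then
there are critical points $u_*$, $u^*$ with $J[u_*]<\mu<J[u^*]$ and a
traveling wave $u$ of speed $c$ with
\[
\lim_{x\to-\infty}u(x,\cdot)=u_*,\qquad
\lim_{x\to+\infty}u(x,\cdot)=u^* .
\]
\item[(iii)] In both cases $-u$ is a traveling wave of the same speed.
\end{enumerate}
The limits hold in $C^1(\bar\Omega_y)$.
\end{theorem}

This contains the theorem of Chen and Coti Zelati
\cite[Theorem~1.1]{CCZ}, in which $0<c<2\sqrt{1-\lambda_1}$ and no level
$\mu$ is prescribed. Their proof is variational. Using the Krasnoselski
genus, a Palais-Smale analysis and deformation arguments, they find
infinitely many critical points of a weighted functional on a half
cylinder. They then show that the critical values tend to zero, and pass
to the limit along suitable translates.

Monotone fronts in cylinders have been constructed by comparison and
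degree arguments \cite{BLL,BN,V}. Waves which need not be monotone have
also been studied by treating $x$ as a time variable. After the work of
Gardner \cite{G} and Mielke \cite{M}, Fiedler, Scheel and Vishik
\cite{FSV} obtained bounded, $x$-dependent solutions of dissipative
systems from the Conley indices of Galerkin approximations. Bakker, van
den Berg and Vandervorst \cite{BBV} built a Floer homology which, for
smooth cross sections of dimension one or two, yields waves of every
nonzero speed attached to hyperbolic equilibria. These theories need no
symmetry, and their conclusions overlap with Theorem~\ref{main}. Our
contribution is therefore the short proof rather than the larger range
of speeds. None of the results just mentioned is used in it.

The proof is based on the energy
\begin{equation}\label{E}
E_u(x)=J[u(x,\cdot)]-\frac12\int_{\Omega_y}u_x(x,y)^2\,dy,
\end{equation}
which is nondecreasing along solutions of \eqref{te}. We solve
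\eqref{te} for $\abs{x}<L$ with $u=su_+$ at both ends, leaving the number
$s$ free. This is an odd problem with one spare unknown. By the
Borsuk-Ulam theorem it has a solution on the boundary of the symmetric
neighborhood of zero given by $\abs{s}<1$ and $E_u(0)>\mu$. Monotonicity
of the energy excludes $\abs{s}=1$, so $E_u(0)=\mu$. This equality
persists as $L\to\infty$ and prevents the limit from being an
equilibrium.

Several ingredients are borrowed. The function \eqref{E} is the usual
Lyapunov function for such problems, and its use in identifying the ends
of a wave is standard; see \cite{BBV,CCZ}. Working in finite cylinders
with an extra unknown and a normalization is the method of
\cite{BLL,BN}, where the extra unknown is the speed. Oddness is exploited
in \cite{CCZ} through the genus, and applying Borsuk's theorem to odd
elliptic problems of positive index is an old device; see \cite{R}.

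Section~\ref{sec_pre} collects standard facts. The approximate solutions
are constructed in Section~\ref{sec_top}, and Theorem~\ref{main} is
deduced in Section~\ref{sec_lim}.

\section{Preliminary}\label{sec_pre}

Fix $c>0$. Besides linear elliptic theory, we rely on the Borsuk-Ulam
theorem in the following form.

\begin{theorem}\label{BU}
Let $X$ be a real Banach space and let $D=-D$ be a bounded open
neighborhood of $0$ in $X$. Let $T\colon\bar D\to X$ be odd and
continuous, with relatively compact image. If $I-T$ takes its values in
a proper closed subspace of $X$, then $T$ has a fixed point on
$\partial D$.
\end{theorem}

Indeed, otherwise the Leray-Schauder degree $\deg(I-T,D,0)$ is odd by
Borsuk's theorem \cite[Theorem~8.3]{D}, and so $(I-T)(D)$ contains a
neighborhood of $0$.

The next statement is the local regularity theory up to the boundary;
see \cite[Theorem~8.12 and Corollary~8.36]{GT}.

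\begin{lemma}\label{reg}
Let $Z_r=(a-r,a+r)\times\Omega_y$. Suppose that $w\in H^1(Z_2)$ is
bounded, vanishes for $y\in\partial\Omega_y$, and solves
$-\Delta w-bw_x=h$ weakly, where $b,h\in L^\infty(Z_2)$ and
$\abs{b}\le c$. Then $w\in H^2(Z_1)$ and
\[
\norm{w}_{C^{1,\alpha}(\bar Z_1)}\le
C\bigl(\norm{w}_{L^\infty(Z_2)}+\norm{h}_{L^\infty(Z_2)}\bigr),
\]
where $C$ depends only on $\Omega_y$, $\alpha$ and $c$.
\end{lemma}

\begin{lemma}\label{K}
Let $Q=(-L,L)\times\Omega_y$ with $L\ge1$. For $h\in C(\bar Q)$ the
equation $-\Delta w-cw_x=h$ has a unique solution $w=Kh\in H^1_0(Q)$.
It belongs to $H^2(Q)$, and $K\colon C(\bar Q)\to C^1(\bar Q)$ is a
compact linear operator.
\end{lemma}

\begin{proof}
Since $\int_Qww_x=0$ for $w\in H^1_0(Q)$, the Lax-Milgram theorem gives
existence and uniqueness. The maximum principle
\cite[Theorem~8.16]{GT} gives $\norm{w}_\infty\le C\norm{h}_\infty$.
Extend $w$ and $h$ to $\abs{x}<3L$ by odd reflection across $x=\pm L$.
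Then $-\Delta w-bw_x=h$ weakly, with $b=c$ in $Q$ and $b=-c$ outside.
By Lemma~\ref{reg}, $w\in H^2(Q)$ and $K$ is bounded into
$C^{1,\alpha}(\bar Q)$, which embeds compactly in $C^1(\bar Q)$.
\end{proof}

\begin{lemma}\label{energy}
If $u\in C^1(\bar Z)\cap H^2(Z)$ solves \eqref{te} in
$Z=(x_1,x_2)\times\Omega_y$, then
\[
E_u(x_2)-E_u(x_1)=c\int_Z u_x^2\,dx\,dy .
\]
\end{lemma}

\begin{proof}
We have $u\in H^1(x_1,x_2;H^1_0(\Omega_y))$ and
$u_x\in H^1(x_1,x_2;L^2(\Omega_y))$. Hence $E_u$ is absolutely
continuous, and integration by parts in $y$ gives, for almost every $x$,
\[
E_u'=\int_{\Omega_y}(-\Delta_yu-u+u^3-u_{xx})\,u_x\,dy
=c\int_{\Omega_y}u_x^2\,dy. \qedhere
\]
\end{proof}

Let $S$ be the set of bounded weak solutions of \eqref{b}. They are
critical points of $J$ and belong to $C^{2,\alpha}(\bar\Omega_y)$. The
following facts are well known; we include the usual proofs for
completeness.

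\begin{proposition}\label{cross}
The set $S$ has exactly one positive element $u_+$. It satisfies
$u_+\le1$ and $J[u_+]<0$. If $\lambda_2\ge1$, then $S=\{0,u_+,-u_+\}$.
\end{proposition}

\begin{proof}
By the direct method $J$ attains its minimum on $H^1_0\cap L^4$. The
minimum is negative, as small multiples of the first eigenfunction show.
Replacing $v$ by $\min(\abs{v},1)$ does not increase $J$, so there is a
minimizer with $0\le u_+\le1$. By the strong maximum principle $u_+$,
like every nonzero nonnegative element of $S$, is positive.

The operator $A=-\Delta_y-1+u_+^2$ annihilates the positive function
$u_+$, so its first Dirichlet eigenvalue is $0$. If $v\in S$ is positive,
then $z=v-u_+$ satisfies $Az+v(v+u_+)z=0$. Testing with $z$ gives $z=0$.

If $v\in S$ changes sign, testing \eqref{b} with its positive and
negative parts gives $\int\abs{\nabla_yv^\pm}^2<\int(v^\pm)^2$. The
Rayleigh quotient is then less than $1$ on the plane spanned by $v^+$
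and $v^-$, whence $\lambda_2<1$.
\end{proof}

\section{Topological framework}\label{sec_top}

The following proposition is the main step.

\begin{proposition}\label{approx}
Let $J[u_+]<\mu<0$, $L\ge1$ and $Q=(-L,L)\times\Omega_y$. Then
\eqref{te} has a solution $u\in C^1(\bar Q)\cap H^2(Q)$ with
$\abs{u}\le1$ and $E_u(0)=\mu$.
\end{proposition}

\begin{proof}
Regard $u_+$ as a function on $Q$ independent of $x$, and set
\[
X_0=\{w\in C^1(\bar Q): w\vert_{\partial Q}=0\},\qquad
X=X_0\oplus\mathbb{R}u_+,
\]
with the $C^1$ norm. Let $s$ be the continuous linear functional on $X$
defined by $u-s(u)u_+\in X_0$. Put $f(\tau)=\tau-\tau^3$ for
$\abs{\tau}\le1$ and $f(\tau)=0$ otherwise, and define $T\colon X\to X$
by
\[
Tu=s(u)u_++K\bigl(f(u)-s(u)f(u_+)\bigr).
\]
The map $T$ is odd, and $I-T$ takes its values in the hyperplane $X_0$.
By Lemma~\ref{K}, $T$ is continuous and maps bounded sets to relatively
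compact sets. Since $f$ is bounded, there is $R>0$ such that
$\norm{Tu}<R$ whenever $\abs{s(u)}\le1$.

The functional $u\mapsto E_u(0)$ is even and continuous on $X$, and it
vanishes at $u=0$. As $\mu<0$, the set
\[
D=\{u\in X:\ \norm{u}<R,\ \ \abs{s(u)}<1,\ \ E_u(0)>\mu\}
\]
is a bounded, open, symmetric neighborhood of $0$. Theorem~\ref{BU}
gives $u\in\partial D$ with $u=Tu$. In particular $\abs{s(u)}\le1$,
$E_u(0)\ge\mu$ and $\norm{u}=\norm{Tu}<R$.

Since $-\Delta u_+=f(u_+)$, the fixed point $u\in H^2(Q)$ satisfies
\[
-\Delta u-cu_x=f(u)\ \text{ in }Q,\qquad
u=s(u)u_+\ \text{ on }\partial Q .
\]
Test this equation with $\phi=(u-1)^+\in H^1_0(Q)$. Because
$f(u)\phi=0$ and $\int_Qu_x\phi=\int_Q\phi_x\phi=0$, we get
$\int_Q\abs{\nabla\phi}^2=0$. Thus $u\le1$, and likewise $u\ge-1$.
Hence $u$ solves \eqref{te}.

If $\abs{s(u)}=1$, then $u(L,\cdot)=\pm u_+$, and Lemma~\ref{energy}
leads to the contradiction
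\[
\mu\le E_u(0)\le E_u(L)\le J[u(L,\cdot)]=J[u_+]<\mu .
\]
So $u$ satisfies the first two inequalities in the definition of $D$.
Since $u\notin D$, the third one fails, and $E_u(0)=\mu$.
\end{proof}

\section{Passing to the limit}\label{sec_lim}

We shall use the following consequence of Lemma~\ref{reg} and the
Arzel\`a-Ascoli theorem twice. Let $u_n$ be solutions of \eqref{te} with
$\abs{u_n}\le1$, defined on $\Omega$ or on cylinders which exhaust
$\Omega$. Then a subsequence converges, in $C^1$ on compact subsets of
$\bar\Omega$, to a weak solution of \eqref{te} in $\Omega$. In particular
the energies converge pointwise. The limit is of class $H^2$ on finite
cylinders by Lemma~\ref{reg}, and is a classical solution by Schauder
theory.

\begin{proof}[Proof of Theorem~\ref{main}]
In case (i) take $\mu=\frac12J[u_+]$. By Proposition~\ref{cross} in
case (i), and by hypothesis in case (ii), $S$ is finite and
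$\mu\notin J(S)$.

Letting $L\to\infty$ in Proposition~\ref{approx}, we obtain a solution
$u$ of \eqref{te} in $\Omega$ with $\abs{u}\le1$ and $E_u(0)=\mu$. By
Lemma~\ref{reg} the curve $x\mapsto u(x,\cdot)$ is continuous and has
relatively compact image in $C^1(\bar\Omega_y)$, and $E_u$ is bounded.
By Lemma~\ref{energy}, $E_u$ is nondecreasing, so it has finite limits
\[
E_u(-\infty)\le\mu\le E_u(+\infty).
\]

Suppose that $x_n\to+\infty$ and $u(x_n,\cdot)\to v$. A subsequence of
the translates $u(x+x_n,y)$ converges to a solution $V$ with
$V(0,\cdot)=v$ and $E_V\equiv E_u(+\infty)$. Since $c>0$,
Lemma~\ref{energy} gives $V_x\equiv0$. Therefore $v\in S$ and
$J[v]=E_u(+\infty)$.

The set of all such limits $v$ is the nested intersection of the compact
connected sets $\overline{\{u(x,\cdot):x\ge n\}}$, so it is nonempty and
connected. As $S$ is finite, it is a single point $u^*$, and
$u(x,\cdot)\to u^*$ as $x\to+\infty$. In the same way
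$u(x,\cdot)\to u_*\in S$ as $x\to-\infty$, with $J[u_*]=E_u(-\infty)$.
Since $\mu\notin J(S)$,
\[
J[u_*]<\mu<J[u^*].
\]
This proves (ii). Assertion (iii) holds because \eqref{te} is odd. In
case (i) we have $S=\{0,\pm u_+\}$, so the last inequalities force
$u^*=0$ and $u_*=\pm u_+$. One of $u$ and $-u$ is the required wave.
\end{proof}

\begin{remark}
For $v\in S$ one has $J[v]=-\frac14\int_{\Omega_y}v^4\,dy$. Hence in
case (ii), too, we obtain $u^*=0$ by taking $\mu$ close enough to $0$.
\end{remark}

\begin{remark}
In the range $c<2\sqrt{1-\lambda_1}$ of \cite{CCZ}, a standard argument
shows that a wave with $u^*=0$ oscillates: it takes both signs in every
half cylinder $\{x>a\}$. Suppose, say, that $u\ge0$ there. By unique
continuation and the strong maximum principle, $u>0$ there. Let
$\psi_1>0$ be the first eigenfunction. Then
$p(x)=e^{cx/2}\int_{\Omega_y}u\psi_1\,dy$ is positive for $x>a$ and
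solves
\[
p''+\Bigl(1-\lambda_1-\frac{c^2}{4}-q(x)\Bigr)p=0,\qquad
q(x)=\frac{\int_{\Omega_y}u^3\psi_1\,dy}{\int_{\Omega_y}u\psi_1\,dy}.
\]
Since $0\le q(x)\le\sup_yu(x,y)^2\to0$, this contradicts the Sturm
comparison theorem.
\end{remark}

\end{document}
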